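\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{fact}[theorem]{Fact}
\newdefinition{framework}{Framework}

\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\HDFOLR}{\mathsf{HDFOLR}}
\newcommand{\HFOLR}{\mathsf{HFOLR}}
\newcommand{\HDPL}{\mathsf{HDPL}}
\newcommand{\HPL}{\mathsf{HPL}}
\newcommand{\Sen}{\mathsf{Sen}}
\newcommand{\card}{\mathsf{card}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\ot}{\mathfrak{ot}}
\newcommand{\pr}{\mathfrak{pr}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\nom}{\mathsf{n}}
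\newcommand{\rigid}{\mathtt{r}}
\newcommand{\ext}{\mathtt{e}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\red}{{\upharpoonright}}
\newcommand{\at}[1]{@_{#1}\,}
\newcommand{\store}[1]{{\downarrow}#1\,{\cdot}\,}
\newcommand{\Exists}[1]{\exists #1\,{\cdot}\,}
\newcommand{\pcase}[1]{\par\smallskip\noindent[\;\emph{#1}\;]\enspace}

\begin{document}

\begin{frontmatter}

\title{Sharp Omitting Types Theorems in hybrid-dynamic first-order logic with rigid symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\u{a}in\u{a}, Badia and Kowalski proved that $\alpha$ types can be omitted simultaneously over a signature of power $\alpha$. Their theorem applies to fragments of hybrid-dynamic first-order logic with rigid symbols that are closed under negation and retrieve, and compact if $\alpha$ is uncountable. We find the optimal number of types. For arbitrary types, the least number at which the theorem fails is a combinatorial cardinal $\ot(\alpha)$. It equals the covering number $\cov(\M_\alpha)$ if $\alpha^{<\alpha}=\alpha$, and it equals $\alpha^+$ if $\alpha$ is singular. Under Martin's Axiom with $2^\omega>\omega_1$, the cardinal $\ot(\omega_1)$ is the dominating number $\dd_{\omega_1}$. For complete types, the least number is $2^\alpha$, for every infinite $\alpha$ and with no set-theoretic assumption. If $\alpha$ is singular or $\alpha^{<\alpha}=\alpha$, then one model omits both kinds of types up to their optimal bounds. The results apply also to classical first-order logic.
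\end{abstract}

\begin{keyword}
hybrid logic \sep dynamic logic \sep forcing \sep Omitting Types Theorem \sep cardinal invariants
\end{keyword}

\end{frontmatter}

\section{Introduction}

\paragraph{Hybrid-dynamic logics}
A Kripke structure describes a system by a graph of states, with a local model attached to each state. Hybrid logics name individual states by nominals, and dynamic logics describe paths between states by regular expressions. Hybrid-dynamic first-order logic with rigid symbols ($\HDFOLR$) has both features. Its local models are many-sorted first-order structures with a shared part, which represents the data common to all states. Several familiar logics are fragments of $\HDFOLR$, among them hybrid propositional logic and classical first-order logic.

\paragraph{Omitting Types Theorem (OTT)}
Roughly, a theory $\alpha$-omits a type if no set of fewer than $\alpha$ sentences that is satisfiable with the theory entails an instance of the type. G\u{a}in\u{a}, Badia and Kowalski~\cite{gbk} proved the following Extended Omitting Types Theorem. Let $\L$ be a fragment of $\HDFOLR$ closed under negation and retrieve, and compact if $\alpha>\omega$. If a satisfiable theory over a signature of power at most $\alpha$ $\alpha$-omits each of $\alpha$ types, then one of its models omits them all. For uncountable first-order languages the result goes back to Chang (see~\cite{ck}). Related theorems are known for $[0,1]$-valued logics~\cite{ci} and for transition algebra~\cite{hg}.

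For countable first-order languages it is known how far the number of types can be raised. Newelski~\cite{new} showed that fewer than $\cov(\M)$ types can be omitted and that this bound is optimal; see also~\cite{cf}. Shelah~\cite[Theorem IV.5.16]{sh-ct} showed that fewer than $2^\omega$ \emph{complete} types can be omitted, and Takeuchi~\cite{tak} allowed countably many arbitrary types in addition. A version of Shelah's theorem for regular uncountable cardinals appears in~\cite{ahmed}. We claim no novelty for these first-order cases.

\paragraph{The number of types}
In this paper we treat all infinite cardinals $\alpha$, in the setting of~\cite{gbk}. We define two combinatorial cardinals $\alpha^+\leq\pr(\alpha)\leq\ot(\alpha)\leq 2^\alpha$ and prove the following in ZFC.
\begin{itemize}
\item Fewer than $\ot(\alpha)$ arbitrary types can be omitted. Fewer than $2^\alpha$ complete types can be omitted, together with fewer than $\pr(\alpha)$ arbitrary ones (Theorem~\ref{th:ott}). Each of these statements contains the theorem of~\cite{gbk}.
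\item The bounds $\ot(\alpha)$ and $2^\alpha$ are optimal for every $\alpha$, already in hybrid propositional logic (Theorem~\ref{th:opt}).
\item If $\alpha^{<\alpha}=\alpha$, then $\pr(\alpha)=\ot(\alpha)=\cov(\M_\alpha)$. If $\alpha$ is singular, then $\pr(\alpha)=\ot(\alpha)=\alpha^+$, however large $2^\alpha$ is (Theorem~\ref{th:values}).
\end{itemize}
Thus, if $\alpha$ is singular or $\alpha^{<\alpha}=\alpha$, we know exactly which numbers of arbitrary and complete types can be omitted together (Corollary~\ref{cor:exact}). For regular $\alpha$ with $\alpha^{<\alpha}>\alpha$, the formula $\ot(\alpha)=\cov(\M_\alpha)$ can fail. We prove that $\ot(\omega_1)\geq\min\{\dd_{\omega_1},\cov(\M)\}$, and that $\ot(\alpha)$ can be any regular cardinal above $\alpha$. For such $\alpha$ we do not know whether $\pr(\alpha)$ can be replaced by $\ot(\alpha)$ when both kinds of types are present.

\paragraph{Forcing}
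As in~\cite{gbk}, models are built from generic sets, and conditions are small satisfiable sets of sentences. A construction of length $\alpha$ cannot list more than $\alpha$ tasks, so each step must serve many types at once. Arbitrary types are handled by guessing the right extension. For complete types at a regular uncountable $\alpha$, we code a sequence $r\in{}^\alpha2$ into the construction along stationary sets. The main point is that $r$ can be recovered from any single $\alpha$-omitted complete type which the model realizes, without knowing the guesses. For $\alpha=\omega$ and for singular $\alpha$ we use trees of conditions, in the manner of Shelah's theorem. The upper bound at singular cardinals comes from Shelah's scales~\cite{sh-ca}.

\paragraph{Structure of the paper}
\S\ref{s:logic} recalls $\HDFOLR$, and \S\ref{s:concepts} deals with fragments, reachable models and types. \S\ref{s:forcing} defines and computes the two cardinals. \S\ref{s:semantic} constructs generic models, and \S\ref{s:complete} constructs generic sets which avoid complete types. \S\ref{s:ott} contains the main theorem, and \S\ref{s:opt} shows that its bounds are optimal.

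\section{Hybrid-dynamic first-order logic with rigid symbols (\textbf{HDFOLR})}\label{s:logic}

This section summarizes the definitions of~\cite{gbk}.

\paragraph{Signatures}
A signature $\Delta=(\Sigma^\nom,\Sigma^\rigid\subseteq\Sigma)$ has three components. The first has a single sort, constants called \emph{nominals}, and binary relation symbols called \emph{modalities}. The component $\Sigma$ is a many-sorted first-order signature. The symbols of its subsignature $\Sigma^\rigid$ are \emph{rigid}, and its other symbols are \emph{flexible}. The set $S^\ext$ consists of the rigid sorts and the sort of nominals. For an $S^\ext$-sorted set $C$ of new constants, $\Delta[C]$ is obtained by adding them as nominals and rigid constants. Variables are such constants, taken from a fixed countable stock for each sort. The \emph{power} of $\Delta$ is $\omega$ plus the number of its symbols, sorts included.

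\paragraph{Kripke structures}
A Kripke structure $(W,M)$ consists of a $\Sigma^\nom$-structure $W$, whose elements are called worlds, and a $\Sigma$-structure $M_w$ for each world $w$. All carriers are non-empty, and all $M_w$ have the same reduct to $\Sigma^\rigid$.

\paragraph{Actions}
Actions are built from modalities by composition, union and iteration. An action $\act$ is thus a regular expression. The relation $W_\act$ holds between $w$ and $w'$ if some path from $w$ to $w'$ is labelled by a word in the language of $\act$.

\paragraph{Hybrid terms}
For each nominal $k$ and flexible symbol $x$ there is a new symbol $@_kx$; for rigid $x$ we put $@_kx=x$. If $\sigma\colon s_1\dots s_n\to s$, then $@_k\sigma\colon @_ks_1\dots @_ks_n\to @_ks$, and similarly for relation symbols. At a world $w$, a symbol $x$ of $\Sigma$ is interpreted in $M_w$, while $@_kx$ is interpreted in $M_{W_k}$. \emph{Hybrid terms} are the ground terms built from symbols of both kinds. \emph{Rigid terms} use only rigid symbols and symbols $@_k\sigma$, so their values do not depend on $w$.

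\paragraph{Sentences}
The atomic sentences $\rho$ are the nominals and the equations and relations over hybrid terms. Sentences are given by
\[
\gamma \Coloneqq \rho \mid \at{k}\gamma \mid \neg\gamma \mid \vee\Phi \mid \store{z}\gamma' \mid \Exists{X}\gamma'' \mid \pos{\act}\gamma ,
\]
where $\Phi$ is a finite set of sentences, $z$ is a nominal variable, $X$ is a finite $S^\ext$-sorted set of variables, $\gamma'$ is a $\Delta[z]$-sentence and $\gamma''$ is a $\Delta[X]$-sentence. The \emph{extended atomic} sentences are the atomic ones and the sentences $\pos{\lambda}k$, where $\lambda$ is a modality.

\paragraph{Satisfaction relation}
A nominal $k$ holds at $w$ if $W_k=w$. Equations, relations, Boolean connectives and quantifiers have their usual meaning at $w$. The sentence $\at{k}\gamma$ (\emph{retrieve}) holds at $w$ if $\gamma$ holds at $W_k$. The sentence $\store{z}\gamma$ holds at $w$ if $\gamma$ holds at $w$ when $z$ denotes $w$. The sentence $\pos{\act}\gamma$ holds at $w$ if $\gamma$ holds at some $w'$ with $(w,w')\in W_\act$. We write $(W,M)\models\gamma$ if $\gamma$ holds at all worlds. Satisfiability and entailment refer to this global relation.

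\begin{fact}[\cite{gai}]\label{fact:compact}
The logic $\HFOLR$, in which the only actions are the modalities, is compact: a set of its sentences is satisfiable if all its finite subsets are.
\end{fact}

\section{Logical concepts}\label{s:concepts}

\subsection{Substitutions and fragments}

A substitution $\theta\colon C_1\to C_2$ over $\Delta$ sends each constant of $C_1$ to a nominal or rigid term over $\Delta[C_2]$ of the same sort. It translates $\Delta[C_1]$-sentences into $\Delta[C_2]$-sentences. The sentence $\theta(\gamma)$ holds at a world iff $\gamma$ holds there when each $c\in C_1$ denotes the value of $\theta(c)$.

\begin{definition}[Fragment]\label{def:fragment}
A \emph{fragment} $\L$ consists of a class of signatures, closed under the extensions $\Delta\mapsto\Delta[C]$, and a set $\Sen(\Delta)$ of $\Delta$-sentences for each of them, such that:
\begin{enumerate}[label=(F\arabic*)]
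\item $\theta(\Sen(\Delta[C_1]))\subseteq\Sen(\Delta[C_2])$ for every substitution $\theta\colon C_1\to C_2$ over $\Delta$;
\item the subsentences of an $\L$-sentence are $\L$-sentences over the appropriate signatures;
\item if a modality $\lambda$ occurs in a member of $\Sen(\Delta)$, then $\pos{\lambda}k\in\Sen(\Delta)$ for all nominals $k$ of $\Delta$.
\end{enumerate}
\end{definition}

Examples are $\HDFOLR$, $\HFOLR$, and their propositional variants $\HDPL$ and $\HPL$. Classical first-order logic is obtained by making all symbols rigid and using no modalities; retrieve is then vacuous.

\begin{remark}
Condition (F3) is not listed in~\cite{gbk}, but the forcing clause for $\pos{\act}\gamma$ given there relies on it. It cannot be dropped. Take the sentences built from propositional symbols $\rho_n$ by $\neg$, $\vee$, $@$ and $\pos{\lambda}$. Every model of $T=\{\at{k}\pos{\lambda}\rho_0\}\cup\{\at{k}\neg\pos{\lambda}\neg\rho_n\mid n<\omega\}$ realizes $\{\at{x}\rho_n\mid n<\omega\}$. Yet $T$ $\omega$-omits this type in the sense of Definition~\ref{def:types} below. Indeed, in a model of $T\cup p$ with $p$ finite, any nominal can be moved to a new copy of its world which has no predecessors. A symbol $\rho_n$ not occurring in $p$ can then be made false there.
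\end{remark}

\begin{framework}
From now on, $\L$ is a fragment semantically closed under negation and retrieve. This means that for each $\L$-sentence $\gamma$ and nominal $k$, the sentences $\neg\gamma$ and $\at{k}\gamma$ are equivalent at every world to $\L$-sentences. Closing $\L$ under these two operators yields a fragment with the same sentences up to equivalence. We therefore assume that $\L$ is literally closed under them. The \emph{opposite} of a sentence $\varphi=\at{k}\gamma$ is $\overline\varphi=\at{k}\neg\gamma$.
\end{framework}

\subsection{Reachable models}

A Kripke structure is \emph{reachable} if every world is the value of a nominal and every element of a rigid sort is the value of a rigid term. In such a structure, every assignment of values to variables is given by a substitution.

\begin{lemma}\label{lem:reach}
Assume that $\Delta$ has a nominal and a rigid constant of each rigid sort. For every Kripke structure $(V,N)$ over $\Delta$ there is a reachable one which satisfies the same sentences $\at{k}\rho$ with $\rho$ extended atomic.
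\end{lemma}

\begin{proof}
Let $W$ be the restriction of $V$ to the values of the nominals. Consider the least family of subsets $M_{w,s}\subseteq N_{w,s}$, for $w$ in $W$, which is closed under the operations of each $N_w$ and is independent of $w$ for rigid $s$. Every element of $M_{w,s}$ is, for every $k$ with $V_k=w$, the value of a rigid term of sort $@_ks$. Indeed, this property is preserved by each operation $\sigma$ of $N_w$, by applying $@_k\sigma$, and for rigid $s$ it does not depend on $w$.

Restrict the operations and relations to these subsets. Only flexible carriers can be empty. Add one element to each empty carrier and extend the operations arbitrarily; this does not affect rigid symbols. The result is a reachable Kripke structure. At each of its worlds, every hybrid term has the same value as in $(V,N)$, and the claim follows.
\end{proof}

\subsection{Types}

\begin{definition}[Types]\label{def:types}
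A \emph{type} in a finite\footnote{In~\cite{gbk}, $X$ is finite in each sort. The count of substitutions in the proof given there needs $X$ to be finite altogether.} set of variables $X$ is a set $\Gamma\subseteq\Sen(\Delta[X])$.
\begin{itemize}
\item A Kripke structure over $\Delta$ \emph{realizes} $\Gamma$ if some expansion of it to $\Delta[X]$ satisfies $\Gamma$. Otherwise it \emph{omits} $\Gamma$.
\item A theory $T\subseteq\Sen(\Delta)$ \emph{$\alpha$-realizes} $\Gamma$ if there are a set $C$ with fewer than $\alpha$ new constants of each sort, a substitution $\theta\colon X\to C$, and a set $p\subseteq\Sen(\Delta[C])$ with $\card(p)<\alpha$, such that $T\cup p$ is satisfiable and entails $\theta(\Gamma)$. Otherwise $T$ \emph{$\alpha$-omits} $\Gamma$.
\item $\Gamma$ is \emph{complete} if it is the set of all sentences $\at{k}\gamma\in\Sen(\Delta[X])$ satisfied by some fixed Kripke structure over $\Delta[X]$.
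\end{itemize}
\end{definition}

A complete type contains exactly one of $\varphi$ and $\overline\varphi$, for each $\varphi=\at{k}\gamma$ in $\Sen(\Delta[X])$.

\section{Forcing}\label{s:forcing}

This section is purely combinatorial. We write ${}^{<\alpha}\alpha$ for the set of sequences of length less than $\alpha$ with values in $\alpha$. For regular $\alpha$, the space ${}^\alpha\alpha$ has as basic open sets the sets of extensions of a given $t\in{}^{<\alpha}\alpha$. The least number of nowhere dense sets which cover it is $\cov(\M_\alpha)$, and $\cov(\M)=\cov(\M_\omega)$. The least size of a family in ${}^\alpha\alpha$ which eventually dominates every function is $\dd_\alpha$. See~\cite{blass,bbfm} for these cardinals and~\cite{jech} for standard set theory.

\subsection{Generic sets and predictors}

\begin{definition}[Generic set]
An \emph{$\alpha$-system} is a pair $(A,\K)$, where $\card(A)\leq\alpha$ and $\K$ is a non-empty family of subsets of $A$ of finite character: $q\in\K$ iff all finite subsets of $q$ are in $\K$. A set $D\subseteq A$ is \emph{dense} if for every $q\in\K$ with $\card(q)<\alpha$ there is $a\in D$ with $q\cup\{a\}\in\K$. A \emph{generic set} for a family $\D$ of dense sets is a member of $\K$ which intersects every $D\in\D$.

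The \emph{omitting number} $\ot(\alpha)$ is the least size of a family of dense sets, in some $\alpha$-system, which has no generic set.
\end{definition}

\begin{definition}[Predictor]
A \emph{predictor} is a function $\pi\colon{}^{<\alpha}\alpha\to\alpha$. A sequence $g$ \emph{meets} $\pi$ if $g(i)=\pi(g\red i)$ for some $i$. The \emph{prediction number} $\pr(\alpha)$ is the least size of a family of predictors such that no $g\in{}^\alpha\alpha$ meets them all.
\end{definition}

The second definition is modelled on the prediction numbers of~\cite{blass} and on the long Rothberger games of~\cite{st}. The proof of Theorem~\ref{th:values} shows that both cardinals exist. It uses the following theorem of Shelah.

\begin{fact}[{\cite[Chapter II, Theorem 1.5]{sh-ca}}]\label{fact:scale}
Let $\alpha$ be singular. There are an increasing sequence $(\mu_i)_{i<\cf(\alpha)}$ of regular cardinals with supremum $\alpha$ and a set $F\subseteq\prod_i\mu_i$ of size $\alpha^+$ with the following property: for every $h\in\prod_i\mu_i$ there is $f\in F$ such that $h(i)<f(i)$ for all sufficiently large $i$.
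\end{fact}

\begin{theorem}\label{th:values}
Let $\alpha$ be an infinite cardinal.
\begin{enumerate}
\item $\alpha^+\leq\pr(\alpha)\leq\ot(\alpha)\leq2^\alpha$.
\item If $\alpha$ is regular, then $\cov(\M_\alpha)\leq\pr(\alpha)$ and $\ot(\alpha)\leq\dd_\alpha$.
\item If $\alpha^{<\alpha}=\alpha$, then $\pr(\alpha)=\ot(\alpha)=\cov(\M_\alpha)$.
\item If $\alpha$ is singular, then $\pr(\alpha)=\ot(\alpha)=\alpha^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item Predictors $\pi_i$, $i<\alpha$, are all met by the sequence defined recursively by $g(i)=\pi_i(g\red i)$. So $\alpha^+\leq\pr(\alpha)$.

Let $\D$ be a non-empty family of dense sets in $(A,\K)$, and write $A=\{a_\xi\mid\xi<\alpha\}$. Define $q_t\in\K$ for sequences $t$ of length at most $\alpha$. Start with the empty set and take unions at limits. Let $q_{t^\frown\xi}$ be $q_t\cup\{a_\xi\}$ if this set is in $\K$, and $q_t$ otherwise. If $t$ has length less than $\alpha$, then $\card(q_t)<\alpha$. So for each $D\in\D$ we can choose $\xi=\pi_D(t)$ with $a_\xi\in D$ and $q_t\cup\{a_\xi\}\in\K$. If $g$ meets all $\pi_D$, then $q_g$ is generic. Hence $\pr(\alpha)\leq\ot(\alpha)$.

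Families without a generic set are given in parts 2 and 4. Any such family has at most $2^\alpha$ members.

\item Every extension of $t^\frown\pi(t)$ meets $\pi$. So the sequences which do not meet $\pi$ form a nowhere dense set, and $\cov(\M_\alpha)\leq\pr(\alpha)$.

Let $A=\alpha\times\alpha$ and let $\K$ consist of the partial functions. For $f$ in a dominating family and $m<\alpha$, the set $\{(i,f(i))\mid m\leq i<\alpha\}$ is dense. Every partial function is eventually strictly below some such $f$, so it misses one of these sets. Hence $\ot(\alpha)\leq\dd_\alpha$.

\item Here $\alpha$ is regular. Let $A={}^{<\alpha}\alpha$ and let $\K$ consist of the chains in $A$. Cover ${}^\alpha\alpha$ by $\cov(\M_\alpha)$ nowhere dense sets $Y$, and let $D_Y$ consist of those $t$ which have no extension in $Y$. A chain of size less than $\alpha$ has an upper bound in $A$, so $D_Y$ is dense. Any chain consists of initial segments of some $g\in{}^\alpha\alpha$, and it misses $D_Y$ if $g\in Y$. Hence $\ot(\alpha)\leq\cov(\M_\alpha)$, and parts 1 and 2 give the equalities.

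\item Take $(\mu_i)$ and $F$ from Fact~\ref{fact:scale}. Let
\[
A=\{(i,j,\eta)\mid i<\cf(\alpha),\ j<\mu_i,\ \eta<\mu_{i+1}\},
\]
and let $\K$ consist of the sets which contain at most one triple $(i,j,\eta)$ for each $(i,j)$. For $f\in F$ and $m<\cf(\alpha)$ put
\[
D_{f,m}=\{(i,j,f(i+1))\mid m\leq i<\cf(\alpha),\ j<\mu_i\}.
\]
If $\card(q)<\alpha$, then $\card(q)<\mu_i$ for some $i\geq m$, and $q$ leaves some pair $(i,j)$ unused. So $D_{f,m}$ is dense.

Let $q\in\K$ be arbitrary. Put $h(i+1)=\sup\{\eta\mid(i,j,\eta)\in q\text{ for some }j\}$, and let $h$ be $0$ elsewhere. This is a supremum of at most $\mu_i$ ordinals, so $h(i+1)<\mu_{i+1}$. Choose $f$ and $m$ with $h(i)<f(i)$ for all $i\geq m$. Then $q$ misses $D_{f,m}$. Hence $\ot(\alpha)\leq\alpha^+$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Regular cardinals with $\alpha^{<\alpha}>\alpha$}

For these cardinals, Landver~\cite{land} proved that $\cov(\M_\alpha)=\alpha^+$. We show that $\ot(\alpha)$ behaves differently. The later proofs do not depend on this subsection.

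\begin{theorem}\label{th:omega1}
$\ot(\omega_1)\geq\min\{\dd_{\omega_1},\cov(\M)\}$. In particular, $\ot(\omega_1)=\dd_{\omega_1}$ if $\cov(\M)=2^{\omega_1}$, as happens under Martin's Axiom with $2^\omega>\omega_1$.
\end{theorem}

\begin{proof}
Let $(A,\K)$ be an $\omega_1$-system with $A\subseteq\omega_1$, and let $\D$ be a family of $\kappa$ dense sets, where $\kappa<\dd_{\omega_1}$ and $\kappa<\cov(\M)$. By Theorem~\ref{th:values}(1) we may assume $\kappa\geq\omega_1$. We find a generic set in three steps.
\begin{enumerate}[label=S\arabic*)]
\item For $D\in\D$ and $\delta<\omega_1$ there is $h_D(\delta)<\omega_1$ such that every $q\in\K$ with $q\subseteq\delta$ satisfies $q\cup\{a\}\in\K$ for some $a\in D\cap h_D(\delta)$.

The set $K=\{q\in\K\mid q\subseteq\delta\}$ is closed in the compact metrizable space of subsets of $\delta$. By density, it is covered by the closed sets $Z_a=\{q\in K\mid q\cup\{a\}\in\K\}$, $a\in D$. We need a countable subcover. Let $U$ be the union of the open subsets of $K$ that are covered by countably many $Z_a$. By second countability, $U$ itself is so covered. Suppose that $Y=K\setminus U$ is non-empty. If $O$ is open and $O\cap Y\subseteq Z_a$, then $O\subseteq U\cup Z_a$, and so $O\subseteq U$. Thus every $Z_a\cap Y$ is nowhere dense in $Y$. Then $Y$ has no isolated points, so it is a Cantor space covered by $\omega_1$ nowhere dense sets. This contradicts $\omega_1<\cov(\M)$.

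\item Given $\kappa$ functions $h\colon\omega_1\to\omega_1$, there is a continuous increasing sequence $(\delta_i)_{i<\omega_1}$ with $\delta_0=0$ such that each $h$ satisfies $h(\delta_i)\leq\delta_{i+1}$ for unboundedly many $i$.

This is the usual argument with interval partitions~\cite{blass,bbfm}. We may assume that each $h$ is non-decreasing. Choose $e\colon\omega_1\to\omega_1$ not eventually dominated by any $h\circ h$, and take $\delta_{i+1}>\delta_i$ above $e(\beta)$ for all $\beta\leq\delta_i$. Suppose that $h(\delta_i)>\delta_{i+1}$ for all large $i$. For such $i$ and $\delta_i\leq\beta<\delta_{i+1}$ we get $h(h(\beta))\geq h(\delta_{i+1})>\delta_{i+2}>e(\beta)$, a contradiction.

Apply this to the functions $h_D$. We obtain $(\delta_i)$ such that each $I_D=\{i\mid h_D(\delta_i)\leq\delta_{i+1}\}$ is unbounded. Apply it again to the functions which send $i$ to the least $i'$ with $I_D\cap[i,i')$ infinite. We obtain a partition of $\omega_1$ into countable intervals such that each $I_D$ has infinite intersection with one of them.

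\item Fix surjections $b_i\colon\omega\to\delta_{i+1}$. A function $g\colon\omega_1\to\omega$ determines a continuous chain of sets $q_i\in\K$ with $q_i\subseteq\delta_i$. Here $q_0=\emptyset$, and $q_{i+1}$ is $q_i\cup\{b_i(g(i))\}$ if this set is in $\K$, and $q_i$ otherwise. We choose $g$ on one interval of the partition at a time.

Let $J=[\beta,\beta')$ be the next interval, so that $q_\beta$ is fixed. By induction on $i\leq\beta'$, the set $q_i$ is a Borel function of $g\in{}^J\omega$, and it depends only on the values of $g$ below $i$. Let $D$ be such that $I_D\cap J$ is infinite. We claim that the Borel set $B_D=\{g\in{}^J\omega\mid q_{\beta'}\cap D=\emptyset\}$ is meagre.

Otherwise $B_D$ is comeagre in the set $O$ of extensions of some finite partial function $s$. Choose $i\in I_D\cap J$ outside the domain of $s$. For each $n$, resetting $g(i)$ to $n$ is a continuous open map from $O$ to $O$. So there is $g\in O$ all of whose variants at $i$ lie in $B_D$. These variants have the same $q_i$. By S1, one of them puts an element of $D$ into $q_{i+1}$, a contradiction.

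Since $\kappa<\cov(\M)$, we can choose $g\red J$ outside all these sets $B_D$.
\end{enumerate}
By S2, every $D$ is treated on some interval, so $\bigcup_{i<\omega_1}q_i$ is generic. The last assertion follows from Theorem~\ref{th:values}(2).
\end{proof}

\begin{proposition}\label{prop:cons}
Assume GCH, and let $\omega<\alpha<\kappa\leq\nu$ be regular. In some cofinality-preserving forcing extension, $\pr(\alpha)=\ot(\alpha)=\kappa$ and $2^\omega=2^\alpha=\nu$.
\end{proposition}

\begin{proof}
Add $\kappa$ Cohen subsets of $\alpha$. It is standard (see~\cite{bbfm}) that the resulting model $V_1$ satisfies $\alpha^{<\alpha}=\alpha$ and $\cov(\M_\alpha)=2^\alpha=\kappa$. Then add $\nu$ Cohen reals, which gives $2^\omega=2^\alpha=\nu$. By the countable chain condition, every function in ${}^\alpha\alpha$ is bounded by one from $V_1$. So $\ot(\alpha)\leq\dd_\alpha\leq\kappa$.

Work in $V_1$, and let $\dot\pi$ be a name for a predictor. Given $t_0\in{}^{<\alpha}\alpha$, choose recursively, for as long as possible, a Cohen condition which is incompatible with the earlier ones and forces a value $\xi_i$ for $\dot\pi(t_i)$. Put $t_{i+1}=t_i{}^\frown\xi_i$, and take unions at limits. The process stops at a countable stage with a maximal antichain, and the sequence reached is forced to meet $\dot\pi$. So the $g\in{}^\alpha\alpha$ which are not forced to meet $\dot\pi$ form a nowhere dense set in $V_1$. Fewer than $\kappa$ such sets do not cover ${}^\alpha\alpha$ in $V_1$. Hence $\pr(\alpha)\geq\kappa$ in the final model.
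\end{proof}

\section{Semantic forcing property}\label{s:semantic}

\begin{framework}\label{fr:context}
In this section and the next we fix
\begin{enumerate}
\item an infinite cardinal $\alpha$, and we assume that $\L$ is compact if $\alpha>\omega$;
\item a signature $\Delta$ of $\L$ of power at most $\alpha$, and a satisfiable theory $T\subseteq\Sen(\Delta)$;
\item a set $C$ with $\alpha$ new constants of each sort in $S^\ext$.
\end{enumerate}
We let $\Lambda$ be the set of all sentences $\at{k}\gamma$ in $\Sen(\Delta[C])$. An \emph{instance} is a substitution $\theta\colon X\to C$ over $\Delta$, where $X$ is a finite set of variables. There are at most $\alpha$ instances, and $\card(\Lambda)\leq\alpha$.
\end{framework}

\begin{definition}
A set $q\subseteq\Lambda$ is \emph{consistent} if $T\cup a$ is satisfiable for every finite $a\subseteq q$. A \emph{condition} is a consistent set of size less than $\alpha$. A \emph{requirement} is a set $R$ of finite subsets of $\Lambda$ such that for every condition $p$ there is $a\in R$ with $p\cup a$ consistent. A set $G\subseteq\Lambda$ \emph{meets} $R$ if $a\subseteq G$ for some $a\in R$.
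\end{definition}

Unions of chains of consistent sets are consistent. If $p$ is a condition, then fewer than $\alpha$ constants of $C$ occur in $p$, and $T\cup p$ is satisfiable. This last fact is our only use of the compactness of $\L$.

\begin{lemma}\label{lem:omit}
Let $\Gamma$ be a type in $X$ which $T$ $\alpha$-omits, let $\theta\colon X\to C$ be an instance, and let $p$ be a condition. Then $p\cup\{\at{k}\neg\theta(\gamma)\}$ is consistent for some $\gamma\in\Gamma$ and some nominal $k$. If $\Gamma$ is complete, then $p\cup\{\theta(\overline\varphi)\}$ is consistent for some $\varphi\in\Gamma$.
\end{lemma}

\begin{proof}
Let $C'\subseteq C$ consist of the constants which occur in $p$ or in the values of $\theta$, together with one constant of each sort. It has fewer than $\alpha$ constants of each sort. Some substitution $C\to C'$ fixes $C'$, so $p\subseteq\Sen(\Delta[C'])$ by (F1). Since $T$ $\alpha$-omits $\Gamma$, there are a model of $T\cup p$ over $\Delta[C']$, a sentence $\gamma\in\Gamma$ and a world $w$ at which $\theta(\gamma)$ fails. Expand this model to $\Delta[C]$ so that a nominal $k\in C\setminus C'$ denotes $w$. This proves the first claim. If $\Gamma$ is complete and $\varphi\in\Gamma$, then $\at{k}\neg\theta(\varphi)$ is equivalent to $\theta(\overline\varphi)$.
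\end{proof}

The next result is a form of the Generic Model Theorem of~\cite{gbk} in which the requirements are counted.

\begin{theorem}[Generic Model Theorem]\label{th:gmt}
Let $\P$ be a family of types which $T$ $\alpha$-omits. There is a family $\R$ of at most $\alpha+\card(\P)$ requirements with the following property. If a consistent set $G$ meets all members of $\R$, then $T\cup G$ has a reachable model over $\Delta[C]$ whose reduct to $\Delta$ omits all members of $\P$.
\end{theorem}

\begin{proof}
Let $\R$ consist of the following sets.
\begin{enumerate}[label=(R\arabic*)]
\item For $\varphi\in\Lambda$: the set $\{\{\varphi\},\{\overline\varphi\}\}$.
\item For $\varphi=\at{k_0}\pos{\act}\gamma\in\Lambda$: the set whose members are $\{\overline\varphi\}$ and all
\[
\{\at{k_0}\pos{\lambda_1}k_1,\ \dots,\ \at{k_{n-1}}\pos{\lambda_n}k_n,\ \at{k_n}\gamma\},
\]
where $n\geq0$, the word $\lambda_1\dots\lambda_n$ is in the language of $\act$, and $k_1,\dots,k_n$ are nominals.
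\item For $\varphi=\at{k}\Exists{X}\gamma\in\Lambda$: the set whose members are $\{\overline\varphi\}$ and all $\{\at{k}\theta(\gamma)\}$, where $\theta\colon X\to\emptyset$ is a substitution over $\Delta[C]$.
\item For $\Gamma\in\P$ and an instance $\theta$ defined on its variables: the set of all $\{\at{k}\neg\theta(\gamma)\}$, where $\gamma\in\Gamma$ and $k$ is a nominal.
\end{enumerate}
All these sentences are in $\Lambda$ by (F1)--(F3). To see that the sets are requirements, let $p$ be a condition and take a model of $T\cup p$. It satisfies $\varphi$ or $\overline\varphi$, which settles (R1). If it satisfies $\varphi$ in (R2) or (R3), name the worlds of a witnessing path, or the witnessing values of $X$, by constants of $C$ which do not occur in $p\cup\{\varphi\}$. For (R4) use Lemma~\ref{lem:omit}.

Let $G$ be consistent and meet all these requirements. By (R1), it contains exactly one of $\varphi$ and $\overline\varphi$ for each $\varphi\in\Lambda$. Consequently,
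\begin{equation}\label{eq:closed}
\text{if $\varphi\in\Lambda$ follows from $T$ and finitely many members of $G$, then $\varphi\in G$.}
\end{equation}
Let $B$ be the set of members of $G$ of the form $\at{k}\rho$ or $\at{k}\neg\rho$ with $\rho$ extended atomic. By Fact~\ref{fact:compact} and Lemma~\ref{lem:reach}, $B$ has a reachable model $(W,M)$. We show that, for all $\gamma\in\Sen(\Delta[C])$ and all nominals $k$,
\[
(W,M)\models\at{k}\gamma\quad\text{iff}\quad\at{k}\gamma\in G .
\]
The proof is by induction on the number of sentence operators in $\gamma$, which substitutions preserve.

\pcase{For $\gamma$ extended atomic} Exactly one of $\at{k}\gamma$ and $\at{k}\neg\gamma$ is in $G$, and it belongs to $B$.

\pcase{For $\neg\gamma$ and $\vee\Phi$} By (R1) and consistency, $\at{k}\neg\gamma\in G$ iff $\at{k}\gamma\notin G$, and $\at{k}{\vee}\Phi\in G$ iff $\at{k}\gamma\in G$ for some $\gamma\in\Phi$.

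\pcase{For $\at{k'}\gamma$ and $\store{z}\gamma$} The sentences $\at{k}\at{k'}\gamma$ and $\at{k}\store{z}\gamma$ are equivalent to $\at{k'}\gamma$ and $\at{k}\gamma(z\leftarrow k)$, respectively. Apply~\eqref{eq:closed} and the induction hypothesis.

\pcase{For $\pos{\act}\gamma$ and $\Exists{X}\gamma$} Let $\varphi$ be the sentence prefixed by $@_k$. Call the sets displayed in (R2), or the sets $\{\at{k}\theta(\gamma)\}$ in (R3), the witnesses of $\varphi$. Each witness entails $\varphi$. By reachability, $(W,M)$ satisfies $\varphi$ iff it satisfies a witness. By the first case and the induction hypothesis, this holds iff $G$ includes a witness. By (R2), (R3) and~\eqref{eq:closed}, this holds iff $\varphi\in G$.

\smallskip
Thus $(W,M)\models G$. If $\gamma\in T$, then $\at{k}\gamma\in G$ for all $k$ by~\eqref{eq:closed}. All worlds are named, so $(W,M)\models T$. If the reduct realized some $\Gamma\in\P$, then by reachability $(W,M)\models\theta(\Gamma)$ for some instance $\theta$, contrary to (R4).
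\end{proof}

\section{Avoiding complete types}\label{s:complete}

Fix a family $\Q$ of complete types which $T$ $\alpha$-omits. Enumerate the instances as $\theta_j\colon X_j\to C$, $j<\alpha$, and the finite subsets of $\Lambda$ as $a_\xi$, $\xi<\alpha$, allowing repetitions. For $q\subseteq\Lambda$ put
\[
\Q_j(q)=\{\Gamma\in\Q\mid\Gamma\text{ is a type in }X_j\text{ and }q\cup\theta_j(\Gamma)\text{ is consistent}\}.
\]
The following two properties are immediate from the definitions.
\begin{enumerate}[label=(Q\arabic*)]
\item $\Q_j(q)$ is the intersection of the sets $\Q_j(a)$ with $a\subseteq q$ finite. In particular, it decreases as $q$ grows.
\item If $\Gamma\in\Q_j(q)$, $\varphi=\at{k}\gamma\in\Sen(\Delta[X_j])$ and $\theta_j(\varphi)\in q$, then $\varphi\in\Gamma$.
\end{enumerate}
We say that $q$ \emph{settles} $(j,\xi)$ if $\Q_j(q)$ is included in $\Q_j(a_\xi)$ or disjoint from it. By (Q1), this property passes to larger sets. A \emph{finite extension} of a condition is a condition obtained from it by adding finitely many sentences.

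\begin{lemma}\label{lem:ext}
Let $p$, $p_0$ and $p_1$ be conditions, and let $j,\xi<\alpha$.
\begin{enumerate}[label=(E\arabic*)]
\item For each $\Gamma\in\Q_j(p)$, some finite extension $p'$ of $p$ has $\Gamma\notin\Q_j(p')$.
\item There are finite extensions $p_0'$ of $p_0$ and $p_1'$ of $p_1$ with $\Q_j(p_0')\cap\Q_j(p_1')=\emptyset$.
\item Some finite extension of $p$ settles $(j,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(E1) is contained in Lemma~\ref{lem:omit}.

For (E2) we may assume that there is $\Gamma\in\Q_j(p_0)$. By Lemma~\ref{lem:omit}, $p_1'=p_1\cup\{\theta_j(\overline\varphi)\}$ is consistent for some $\varphi\in\Gamma$. The set $p_0'=p_0\cup\{\theta_j(\varphi)\}$ is consistent by the choice of $\Gamma$. By (Q2), a type in the intersection would contain both $\varphi$ and $\overline\varphi$.

For (E3) we may assume that there is $\Gamma\in\Q_j(p)\setminus\Q_j(a_\xi)$. Then $a_\xi\cup\theta_j(\Gamma_0)$ is inconsistent for some finite $\Gamma_0\subseteq\Gamma$, while $p'=p\cup\theta_j(\Gamma_0)$ is consistent. By (Q2), every member of $\Q_j(p')$ includes $\Gamma_0$, so it lies outside $\Q_j(a_\xi)$.
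\end{proof}

\begin{proposition}[Coding]\label{prop:code}
Let $\alpha$ be regular and uncountable, and let $\R$ be a family of fewer than $\pr(\alpha)$ requirements. There are consistent sets $G_r$, $r\in{}^\alpha2$, each meeting all members of $\R$, such that $\Q_j(G_r)\cap\Q_j(G_{r'})=\emptyset$ for all $j<\alpha$ and all $r\neq r'$.
\end{proposition}

\begin{proof}
We first make some choices which do not depend on $r$. By Solovay's splitting theorem~\cite{jech}, fix pairwise disjoint stationary sets $S_{j,\eta}\subseteq\alpha$ for $j,\eta<\alpha$. For each set $E$ of at least two complete types in the same variables, fix a sentence $\varphi_E$ such that some member of $E$ contains $\varphi_E$ and another contains its opposite. For $j,\delta<\alpha$, define an equivalence relation on the members of $\Q$ in the variables $X_j$ by
\[
\Gamma\sim_{j,\delta}\Gamma'\quad\text{iff}\quad\text{$\Gamma$ and $\Gamma'$ belong to the same sets $\Q_j(a_\xi)$, $\xi<\delta$.}
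\]
The proof has three steps.
\begin{enumerate}[label=S\arabic*)]
\item Fix $r\in{}^\alpha2$. We define conditions $p_t\subseteq p_t^+$ for $t\in{}^{<\alpha}\alpha$. Start with the empty condition and take unions at limits. Let $t$ have length $\delta$. We obtain $p_t^+$ from $p_t$ by two operations.
\begin{itemize}
\item Suppose that $\delta\in S_{j,\eta}$, and let $E=\Q_j(p_t)$. If $E$ has one element, remove it by (E1). If $E$ has at least two, add $\theta_j(\varphi_E)$ when $r(\eta)=1$, and add its opposite when $r(\eta)=0$. Either addition is consistent, by the choice of $\varphi_E$. In all other cases do nothing.
\item Then apply (E3) repeatedly, with unions at limits, to settle all pairs of ordinals $\leq\delta$.
\end{itemize}
Let $p_{t^\frown\xi}$ be $p_t^+\cup a_\xi$ if this set is consistent, and $p_t^+$ otherwise. All these sets have size less than $\alpha$, since $\alpha$ is regular.

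For $R\in\R$, let $\pi_R(t)$ be some $\xi$ such that $a_\xi\in R$ and $p_t^+\cup a_\xi$ is consistent. Choose $g\in{}^\alpha\alpha$ which meets all the predictors $\pi_R$. Put $p^r_\delta=p_{g\red\delta}$ and $G_r=\bigcup_{\delta<\alpha}p^r_\delta$. Then $G_r$ is consistent and meets all members of $\R$.

\item Let $\Gamma\in\Q_j(G_r)$. We show that, for all $\delta$ in a club subset of $\alpha$, the set $\Q_j(p^r_\delta)$ is exactly the $\sim_{j,\delta}$-class of $\Gamma$.

By regularity, for each $\beta<\alpha$ there is $b(\beta)<\alpha$ such that every finite subset of $p^r_\beta$ is $a_\xi$ for some $\xi<b(\beta)$. The limit ordinals $\delta>j$ closed under $b$ form a club. For such $\delta$, every finite subset of $p^r_\delta$ is $a_\xi$ for some $\xi<\delta$. So, by (Q1), $\Q_j(p^r_\delta)$ is a union of $\sim_{j,\delta}$-classes. On the other hand, $p^r_\delta$ settles $(j,\xi)$ for all $\xi<\delta$, so $\Q_j(p^r_\delta)$ lies within a single class. It contains $\Gamma$, and the claim follows.

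\item Let $\Gamma\in\Q_j(G_r)\cap\Q_j(G_{r'})$ and $\eta<\alpha$. By S2 and stationarity, there is $\delta\in S_{j,\eta}$ such that $\Q_j(p^r_\delta)$ and $\Q_j(p^{r'}_\delta)$ are the same set $E$. We have $E\neq\{\Gamma\}$, since otherwise $\Gamma$ would have been removed at stage $\delta$. So both constructions used the same sentence $\varphi_E$ at this stage. By (Q2),
\[
r(\eta)=1\quad\text{iff}\quad\varphi_E\in\Gamma\quad\text{iff}\quad r'(\eta)=1 .
\]
As $\eta$ was arbitrary, $r=r'$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{th:avoid}
Let $\R$ be a family of fewer than $\pr(\alpha)$ requirements, and assume that $\card(\Q)<2^\alpha$. There is a consistent set $G$ which meets all members of $\R$ and has $\Q_j(G)=\emptyset$ for all $j<\alpha$.
\end{theorem}

\begin{proof}
Put $\nu=\card(\Q)+\alpha$, so that $\nu<2^\alpha$. In the first three cases we construct consistent sets $G_r$, $r\in{}^\alpha2$, which meet all requirements in $\R$. Call $r$ \emph{bad} if some $\Q_j(G_r)$ is non-empty. It suffices to show that at most $\nu$ sequences are bad.

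\pcase{$\alpha$ regular and uncountable}
Take the sets of Proposition~\ref{prop:code}. Each pair $(j,\Gamma)$ makes at most one $r$ bad, and there are at most $\nu$ pairs.

\pcase{$\alpha=\omega$}
An \emph{$n$-level} is a family of conditions $(p_s)_{s\in{}^n2}$. A \emph{refinement} of it is an $(n+1)$-level such that, for all $s\in{}^n2$ and $j\leq n$,
\begin{equation}\label{eq:split}
p_s\subseteq p_{s^\frown0}\cap p_{s^\frown1}\quad\text{and}\quad\Q_j(p_{s^\frown0})\cap\Q_j(p_{s^\frown1})=\emptyset .
\end{equation}
Refinements exist, by finitely many applications of (E2). For any requirement $R$, a refinement can be enlarged so that all its members meet $R$. Each level has countably many refinements; enumerate them by $\omega$, allowing repetitions. Starting from the $0$-level with the empty condition, each $t\in{}^n\omega$ now determines an $n$-level. Let $\pi_R(t)$ be the index of a refinement of this level all of whose members meet $R$. A sequence $g$ which meets all $\pi_R$, $R\in\R$, determines a tree of conditions $(p_s)_{s\in{}^{<\omega}2}$. Put $G_r=\bigcup_np_{r\red n}$. Each $G_r$ meets all members of $\R$. By~\eqref{eq:split},
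\begin{equation}\label{eq:count}
\text{if $\Gamma\in\Q_j(G_r)\cap\Q_j(G_{r'})$ and $r\red j=r'\red j$, then $r=r'$.}
\end{equation}
So a bad $r$ is determined by a triple $(j,\Gamma,r\red j)$, and there are at most $\nu$ such triples.

\pcase{$\alpha$ singular and $2^{<\alpha}\leq\nu$}
By Theorem~\ref{th:values}(4), $\card(\R)\leq\alpha$. Adding the trivial requirement $\{\emptyset\}$, write $\R=\{R_i\mid i<\alpha\}$. Define conditions $p_s$ for $s\in{}^{<\alpha}2$, starting with the empty one and taking unions at limits. If $s$ has length $i$, take a finite extension of $p_s$ which meets $R_i$. Starting from two copies of it, apply (E2) successively for all $j\leq i$, with unions at limits. This gives $p_{s^\frown0}$ and $p_{s^\frown1}$ satisfying~\eqref{eq:split} for all $j\leq i$. By induction, $\card(p_s)\leq\card(i)+\omega<\alpha$ for $s$ of length $i$, so all these sets are conditions. The unions $G_r$ along the branches satisfy~\eqref{eq:count}. Hence at most $\nu\cdot2^{<\alpha}=\nu$ sequences are bad.

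\pcase{$\alpha$ singular and $\nu<2^{<\alpha}$}
Fix an infinite $\mu<\alpha$ with $\nu<2^\mu$. Given a condition $p$ and an index $j$, build a binary tree of height $\mu$ above $p$, applying (E2) for $j$ at each node and taking unions at limits. Its $2^\mu$ branches give conditions $p'\supseteq p$ with $\card(p'\setminus p)\leq\mu$ whose sets $\Q_j(p')$ are pairwise disjoint. Since $\card(\Q)<2^\mu$, one of these sets is empty.

Write $\R=\{R_j\mid j<\alpha\}$ as in the previous case. Build a continuous chain $(p_j)_{j<\alpha}$ with $p_0=\emptyset$ such that $p_{j+1}$ meets $R_j$, has $\Q_j(p_{j+1})=\emptyset$, and adds at most $\mu$ sentences to $p_j$. This is possible because $\card(p_j)\leq\mu+\card(j)<\alpha$ at every stage. The union of the chain is the required set $G$.
\end{proof}

\section{Omitting Types Theorem}\label{s:ott}

\begin{definition}[Omitting Types Property]
We say that $\L$ has \emph{$(\alpha,\kappa,\nu)$-OTP} if the following holds. Let $T$ be a satisfiable theory over a signature of power at most $\alpha$. Let $\P$ be a family of at most $\kappa$ types and $\Q$ a family of at most $\nu$ complete types, all $\alpha$-omitted by $T$. Then some model of $T$ omits all members of $\P\cup\Q$.
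\end{definition}

The property established in~\cite{gbk} is $(\alpha,\alpha,0)$-OTP. Recall that $\alpha<\pr(\alpha)\leq\ot(\alpha)$.

\begin{theorem}[Sharp Omitting Types Theorem]\label{th:ott}
Let $\alpha$ be an infinite cardinal, and let $\L$ be a fragment which is semantically closed under negation and retrieve, and compact if $\alpha>\omega$.
\begin{enumerate}
\item $\L$ has $(\alpha,\kappa,0)$-OTP for all $\kappa<\ot(\alpha)$.
\item $\L$ has $(\alpha,\kappa,\nu)$-OTP for all $\kappa<\pr(\alpha)$ and all $\nu<2^\alpha$.
\end{enumerate}
The model can be chosen with at most $\alpha$ worlds and at most $\alpha$ elements of each rigid sort.
\end{theorem}

\begin{proof}
Given $T$, $\P$ and $\Q$, work in Framework~\ref{fr:context}. Let $\R$ be the family which Theorem~\ref{th:gmt} provides for $\P$. Its size is at most $\alpha+\kappa$.
\begin{enumerate}
\item Let $A$ be the set of finite subsets of $\Lambda$, and let $\K$ consist of those $q\subseteq A$ whose union is consistent. Then $(A,\K)$ is an $\alpha$-system. If $q\in\K$ has size less than $\alpha$, then $\bigcup q$ is a condition, so every requirement is dense. Since $\alpha+\kappa<\ot(\alpha)$, there is a generic set $q$ for $\R$. Apply Theorem~\ref{th:gmt} to $G=\bigcup q$.
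\item Since $\alpha+\kappa<\pr(\alpha)$, Theorem~\ref{th:avoid} gives a consistent set $G$ which meets all members of $\R$ and has $\Q_j(G)=\emptyset$ for all $j$. By Theorem~\ref{th:gmt}, $T\cup G$ has a reachable model $(W,M)$ whose reduct to $\Delta$ omits all members of $\P$. Suppose that the reduct realizes some $\Gamma\in\Q$. By reachability, $(W,M)\models\theta_j(\Gamma)$ for some $j$. Then $\Gamma\in\Q_j(G)$, a contradiction.
\end{enumerate}
The bound on the size of the model follows from reachability over $\Delta[C]$.
\end{proof}

The second part has a consequence which is informative even when $2^\alpha=\alpha^+$.

\begin{corollary}[Many models]
Under the hypotheses of Theorem~\ref{th:ott}, let $T$ be a satisfiable theory over a signature of power at most $\alpha$, and let $\P$ be a family of fewer than $\pr(\alpha)$ types which $T$ $\alpha$-omits. There are models $(W^i,M^i)$, $i<2^\alpha$, of $T$ which omit all members of $\P$, such that every complete type realized for two different indices is $\alpha$-realized by $T$.
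\end{corollary}

\begin{proof}
Choose the models recursively, with the size bound of Theorem~\ref{th:ott}. Each of them realizes at most $\alpha$ complete types. So, at any stage $i<2^\alpha$, fewer than $2^\alpha$ complete types have been realized earlier. By Theorem~\ref{th:ott}(2), those which $T$ $\alpha$-omits can be omitted together with $\P$.
\end{proof}

\section{Optimality of the bounds}\label{s:opt}

In this section we assume that $\L$ has a signature $\Delta_0$ of power at most $\alpha$, that all nominals are $\L$-sentences, and that $\L$ is semantically closed under disjunction. The logics $\HPL$, $\HDPL$, $\HFOLR$ and $\HDFOLR$ satisfy these assumptions.

\begin{theorem}\label{th:opt}
For every infinite $\alpha$, the fragment $\L$ has neither $(\alpha,\ot(\alpha),0)$-OTP nor $(\alpha,0,2^\alpha)$-OTP.
\end{theorem}

\begin{proof}
In both examples the set of variables is empty.

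\pcase{Arbitrary types}
Let $\D$ be a family of $\ot(\alpha)$ dense sets in an $\alpha$-system $(A,\K)$ which has no generic set. Add to $\Delta_0$ nominals $k$, $k'$ and $e_{a,\eta}$, for $a\in A$ and $\eta<\alpha$. Let $T$ consist of $\at{k}\neg k'$ and the sentences
\[
\vee\{\at{k}\neg e_{a,\eta}\mid(a,\eta)\in u\},
\]
where $u\subseteq A\times\alpha$ is finite and its projection to $A$ is not in $\K$. A structure $(W,M)$ satisfies $T$ iff $W_k\neq W_{k'}$ and the set
\[
q_W=\{a\in A\mid W_{e_{a,\eta}}=W_k\text{ for some }\eta\}
\]
belongs to $\K$. In particular, $T$ is satisfiable. For $D\in\D$ let $\Gamma_D=\{\at{k}\neg e_{a,\eta}\mid a\in D,\ \eta<\alpha\}$. In a model of $T$, the set $q_W$ is not generic, so the model realizes some $\Gamma_D$.

It remains to show that $T$ $\alpha$-omits each $\Gamma_D$. Let $p$ be a set of fewer than $\alpha$ sentences, possibly with new constants, and let $(W,M)\models T\cup p$. Let $q$ be the set of all $a$ such that some $e_{a,\eta}$ occurs in $p$ and denotes $W_k$. Then $q\in\K$ and $\card(q)<\alpha$. Choose $a\in D$ with $q\cup\{a\}\in\K$, and choose $\eta$ such that $e_{a,\eta}$ does not occur in $p$. Reinterpret $e_{a,\eta}$ as $W_k$, and reinterpret all other nominals $e_{a',\eta'}$ not occurring in $p$ as $W_{k'}$. The new structure satisfies $T\cup p$ but not $\Gamma_D$.

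\pcase{Complete types}
Add to $\Delta_0$ nominals $k$, $k'$ and $e_\eta$, $\eta<\alpha$, and let $T=\{\at{k}\neg k'\}$. There are at most $2^\alpha$ complete types without variables, and every model realizes one of them. Let $\card(p)<\alpha$ with $T\cup p$ satisfiable. Some $e_\eta$ does not occur in $p$, and it can be made to denote either $W_k$ or $W_{k'}$. So $T\cup p$ entails neither $\at{k}e_\eta$ nor its opposite. Hence $T$ $\alpha$-omits all these types.
\end{proof}

With constants in place of nominals, and equations $k=e$ in place of $\at{k}e$, the same proof applies to classical first-order logic. Theorems~\ref{th:values}, \ref{th:ott} and~\ref{th:opt} now give the following.

\begin{corollary}\label{cor:exact}
Let $\L$ be as in this section, and compact if $\alpha>\omega$.
\begin{enumerate}
\item $\L$ has $(\alpha,\kappa,0)$-OTP iff $\kappa<\ot(\alpha)$, and it has $(\alpha,\alpha,\nu)$-OTP iff $\nu<2^\alpha$.
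\item If $\alpha^{<\alpha}=\alpha$, then $\L$ has $(\alpha,\kappa,\nu)$-OTP iff $\kappa<\cov(\M_\alpha)$ and $\nu<2^\alpha$.
\item If $\alpha$ is singular, then $\L$ has $(\alpha,\kappa,\nu)$-OTP iff $\kappa\leq\alpha$ and $\nu<2^\alpha$.
\end{enumerate}
\end{corollary}

\section{Conclusion}

For every infinite $\alpha$, the Omitting Types Theorem of~\cite{gbk} extends to fewer than $\ot(\alpha)$ arbitrary types and to fewer than $2^\alpha$ complete types, and no further. The original bound of $\alpha$ arbitrary types is optimal at singular cardinals, while at regular cardinals it can consistently be exceeded.

One range of parameters remains undecided: we do not know whether $(\alpha,\kappa,\nu)$-OTP holds when
\[
\pr(\alpha)\leq\kappa<\ot(\alpha)\leq\nu<2^\alpha .
\]
This range is empty unless $\alpha$ is regular and $\alpha^{<\alpha}>\alpha$, and it is empty also in the models of Proposition~\ref{prop:cons}. For these cardinals we have no general formula for $\ot(\alpha)$ in terms of the standard invariants, and we leave open whether $\pr(\alpha)<\ot(\alpha)$ is consistent.

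\end{document}
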